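# A short proof of the sharp joints theorem and its equality case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chao and Yu proved that $\binom xd$ joints in $\mathbb F^d$ require at least $\binom x{d-1}$ lines, and that equality holds only for arrangements of hyperplanes in general position. We give short, self-contained proofs of both statements, for every field, every dimension and every real $x\ge d$. The bound follows from a stronger inequality, which we prove by greedily shrinking a graded space of polynomials. The equality case follows by Lagrange interpolation.

## 1. Introduction

Let $\mathbb F$ be a field and let $d\ge2$; the case $d=1$ is trivial. A *joint* of a set $\mathcal L$ of lines in $\mathbb F^d$ is a point lying on $d$ lines of $\mathcal L$ with linearly independent directions. Throughout, $\mathcal L$ is a finite set of $L$ lines and $\mathcal J$ is a set of $J\geq 1$ of its joints.

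Hyperplanes are *in general position* if their $d$-wise intersections are distinct points. For $M$ such hyperplanes, the $(d-1)$-wise intersections are $\binom M{d-1}$ lines with $\binom Md$ joints [3]. Chao and Yu [2, Theorems 1.2 and 1.3] proved that this construction is optimal and is the only case of equality.

**Theorem 1 (Chao–Yu).** *If $J=\binom xd$ for a real number $x\ge d$, then $L\ge\binom x{d-1}$.*

**Theorem 2 (Chao–Yu).** *Suppose that $J=\binom Md$ and $L=\binom M{d-1}$ for a real number $M\ge d$. Then $M$ is an integer, and there are $M$ hyperplanes in general position such that $\mathcal J$ is the set of their $d$-wise intersections and $\mathcal L$ is the set of their $(d-1)$-wise intersections.*

### Previous work

Guth and Katz [7] proved $J=O(L^{3/2})$ in $\mathbb R^3$. Kaplan, Sharir and Shustin [8] and Quilodrán [9] proved $J=O_d(L^{d/(d-1)})$ in $\mathbb R^d$; see [5] for arbitrary fields. Guth [6, Section 2.5] conjectured that the hyperplane construction is exactly optimal. Yu and Zhao [11] proved this up to a factor $1+o(1)$, and observed that it holds exactly when all lines carry the same number of joints. Chao and Yu [2] then settled the conjecture. Theirs are the only earlier proofs of Theorems 1 and 2 that I know.

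### What is new

We give new proofs of Theorems 1 and 2. They go through an inequality that appears to be new as well.

At each joint $p$, choose $d$ lines of $\mathcal L$ through $p$ with independent directions. Write $p\sim\ell$, or $\ell\sim p$, if $\ell$ is one of them. Put $m_\ell=\#\{p:p\sim\ell\}$, so that $\sum_\ell m_\ell=dJ$.

**Theorem 3.** *The geometric mean of $\binom{m_\ell+d-1}{d}$ over the $dJ$ pairs $p\sim\ell$ is at most $J$.*

Theorem 1 follows from this by Jensen's inequality. The weaker statement with $m_\ell^d/d!$ in place of the binomial coefficient follows from [2, Corollary 6.8].

The new proofs remove the three technical parts of [2].

1. In [2], the order in which vanishing conditions are imposed is fixed in advance. Finding that order requires a reduction to critical configurations and the solution of a nonlinear system by an iteration adapted from circle packing. Here each step is chosen by the pigeonhole principle.
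2. In [2], the degree bound is fixed. The conditions are then counted by lattice points in skew polytopes, and an inequality between the volumes of these polytopes is needed. Here we use forms of all degrees $k$, with weight $q^k$. The conditions then form a box, whose weight is a product of geometric series.
3. In [2], the equality case uses an approximate local factorization of a polynomial of large degree, followed by the equality case of Lovász's form of the Kruskal–Katona theorem. Here it uses exact factorizations in degree at most $M-d+1$.

We use only linear algebra, unique factorization of polynomials, the AM–GM and Jensen inequalities, and the beta integral. The further results of [2] on curves and varieties are not treated here.

Several ideas come from earlier work. Lemma 4 restates the root count of [2, Lemma 3.3], which refines an argument of Zhang [12]. Raising the order of vanishing one joint at a time comes from [10] and [2]. Directional degrees, which encode orders of vanishing, are used by Ardila and Postnikov [1]. The factorized Lagrange polynomials of a hyperplane arrangement are due to Chung and Yao [4]. No result of these papers is assumed below.

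## 2. Two lemmas

All polynomials are formal, so finite fields need no special treatment.

Let $R$ be the ring of polynomials on $\mathbb F^{d+1}$. For a point or line $A$ in $\mathbb F^d$, let $\widehat A\subseteq\mathbb F^{d+1}$ be the linear span of $\{1\}\times A$. It has dimension $1$ or $2$. For $0\neq f\in R$, define $\deg_A f$ to be the total degree in the variables $t_i$ of
$$f\Big(x+\sum_i t_iu_i\Big),$$
where $(u_i)$ is a basis of $\widehat A$. This does not depend on the basis. In any linear coordinates for which $\widehat A$ is a coordinate subspace, $\deg_Af$ is simply the total degree of $f$ in the corresponding variables. We set $\deg_A0=-\infty$.

Let $p$ be a joint whose chosen lines $\ell_1,\dots,\ell_d$ have directions $v_1,\dots,v_d$. The *coordinates at $p$* are the coordinates $x_0,\dots,x_d$ with respect to the basis $(1,p),(0,v_1),\dots,(0,v_d)$. In these coordinates, $\deg_p$ is the degree in $x_0$, and $\deg_{\ell_i}$ is the total degree in $x_0$ and $x_i$.

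For a nonzero finite-dimensional subspace $V\subset R$, put
$$z_A=z_A(V)=\max_{f\in V}\deg_Af .$$
Thus $0\le z_p\le z_\ell$ whenever $p\sim\ell$.

**Lemma 4 (one line).** *For every such $V$ and every $\ell\in\mathcal L$,*
$$\sum_{p\sim\ell}(z_\ell-z_p)\le z_\ell .$$

*Proof.* Take $f\in V$ with $\deg_\ell f=z_\ell$. Fix a complement of $\widehat\ell$, with coordinates $y=(y_2,\dots,y_d)$. Write $f=\sum_\gamma f_\gamma y^\gamma$, where each $f_\gamma$ is a polynomial on the plane $\widehat\ell$. Some $f_\gamma$ has degree $z_\ell$. Let $g\ne0$ be its homogeneous part of that degree.

Given $p\sim\ell$, choose coordinates $x_0,x_1$ on $\widehat\ell$ in which $\widehat p$ is the $x_0$-axis. Every monomial of $g$ has $x_0$-exponent at most $z_p$, so $x_1^{z_\ell-z_p}$ divides $g$. The linear form $x_1$ has kernel $\widehat p$, so different points $p$ give non-proportional forms. The product of all these powers therefore divides $g$, which has degree $z_\ell$. ∎

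Fix $0<q<1$. A subspace $V\subset R$ is *graded* if $V=\bigoplus_kV_k$, where $V_k$ consists of forms of degree $k$. Define its *weight* by
$$\mu(V)=(1-q)^{d+1}\sum_{k\ge0}q^k\dim V_k .$$
Since $\sum_kq^k\dim R_k=(1-q)^{-d-1}$, the space $R_{\le N}$ of polynomials of degree at most $N$ satisfies $\mu(R_{\le N})\to1$ as $N\to\infty$. Put
$$w(a)=1-q^{a+1}\qquad(a\ge0).$$
This function is positive, increasing and concave.

**Lemma 5 (one joint).** *Let $V\ne0$ be finite-dimensional and graded, and let $p\in\mathcal J$. Then $V'=\{f\in V:\deg_pf<z_p\}$ is a proper graded subspace of $V$, and*
$$\mu(V)-\mu(V')\le(1-q)\,q^{z_p}\prod_{\ell\sim p}w(z_\ell-z_p).$$

*Proof.* Use the coordinates at $p$. Consider the linear map on $V$ that keeps only the monomials with $x_0$-exponent $z_p$. It is nonzero, it preserves the grading, and its kernel is $V'$. Its image lies in the span of the monomials
$$x_0^{z_p}x_1^{\alpha_1}\cdots x_d^{\alpha_d},\qquad 0\le\alpha_i\le z_{\ell_i}-z_p .$$
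By rank–nullity in each degree, $\mu(V)-\mu(V')$ is at most the weight of this span. That weight is
$$(1-q)^{d+1}q^{z_p}\prod_{i=1}^d\big(1+q+\dots+q^{z_{\ell_i}-z_p}\big),$$
which equals the stated bound. ∎

## 3. The sharp bound

### Proof of Theorem 3

Discard the lines with $m_\ell=0$. Put $B_\ell=\binom{m_\ell+d-1}{d}$, and let $G$ be the geometric mean in the theorem. Thus
$$G^{J}=\prod_p\prod_{\ell\sim p}B_\ell^{1/d}.$$
Define $w_\ell(z)=w\big(z/(m_\ell-1)\big)$ if $m_\ell\ge2$, and $w_\ell(z)=1$ if $m_\ell=1$.

We shall shrink $R_{\le N}$ to zero by repeated use of Lemma 5, each time at a joint where little weight is lost.

**Step 1: there is always a cheap joint.** We claim that for every finite-dimensional $V\ne0$, some joint $p$ satisfies
$$\prod_{\ell\sim p}w(z_\ell-z_p)\le\frac1{dG}\sum_{\ell\sim p}B_\ell\,w_\ell(z_p)^d. \tag{1}$$

Fix a line $\ell$ with $m_\ell\ge2$. For each $p\sim\ell$, Lemma 4 can be rewritten as
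$$\sum_{r\sim\ell,\ r\ne p}(z_\ell-z_r)\le z_p .$$
By AM–GM, and because $w$ is concave and increasing,
$$\prod_{r\sim\ell,\ r\ne p}w(z_\ell-z_r)^{1/(m_\ell-1)}\le w_\ell(z_p).$$
Multiplying over all $p\sim\ell$ gives
$$\prod_{p\sim\ell}w(z_\ell-z_p)\le\prod_{p\sim\ell}w_\ell(z_p).$$
This also holds when $m_\ell=1$, since $w\le1$. Now multiply over all lines and use the definition of $G$:
$$\prod_p\ \prod_{\ell\sim p}w(z_\ell-z_p)\le\prod_p\Big(\frac1G\prod_{\ell\sim p}B_\ell^{1/d}\,w_\ell(z_p)\Big).$$
For some $p$, the factor on the left is at most the factor on the right. Applying AM–GM to the $d$ numbers $B_\ell w_\ell(z_p)^d$ gives (1).

**Step 2: shrink the space.** Start with $V=R_{\le N}$. While $V\ne0$, choose a joint $p$ satisfying (1), and replace $V$ by the space $V'$ of Lemma 5. The dimension drops each time, so the process ends at $V=0$.

After a step at $p$ with $z_p=z$, every later nonzero space has $z_p<z$. Hence each pair $(p,z)$ occurs at most once. Adding up the losses of weight, we obtain from Lemma 5 and (1) that
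$$\mu(R_{\le N})\le\frac1{dG}\sum_p\sum_{\ell\sim p}B_\ell\sum_{z\ge0}(1-q)\,q^z\,w_\ell(z)^d. \tag{2}$$

**Step 3: sum the series.** We show that the innermost sum in (2) is at most $q^{-J}/B_\ell$. If $m_\ell=1$, both the sum and $B_\ell$ equal $1$. Otherwise put $n=m_\ell-1\le J$ and substitute $k=z+n$. The sum becomes
$$q^{-n}\sum_{k\ge n}(q^k-q^{k+1})(1-q^{k/n})^d\le q^{-n}\int_0^1(1-u^{1/n})^d\,du,$$
because the integrand is at least $(1-q^{k/n})^d$ on $[q^{k+1},q^k]$. With $u=s^n$, the integral equals
$$n\int_0^1s^{n-1}(1-s)^d\,ds=\frac{n!\,d!}{(n+d)!}=\frac1{B_\ell}.$$

There are $dJ$ pairs $p\sim\ell$, so (2) gives $\mu(R_{\le N})\le q^{-J}J/G$. Let $N\to\infty$ and then $q\to1$. We obtain $G\le J$. ∎

### Proof of Theorem 1

Discard the lines with $m_\ell=0$, which can only decrease $L$. Let $m=dJ/L$ be the average of the numbers $m_\ell$. The function
$$\varphi(t)=t\log\binom{t+d-1}{d}=\sum_{j=0}^{d-1}t\log\frac{t+j}{1+j}$$
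is strictly convex for $t>0$, since $\varphi''(t)=\sum_j(t+2j)/(t+j)^2$. By Jensen's inequality and Theorem 3,
$$dJ\log\binom{m+d-1}{d}=L\varphi(m)\le\sum_\ell\varphi(m_\ell)\le dJ\log\binom xd. \tag{3}$$
Hence $m\le x-d+1$, and
$$L=\frac{dJ}m\ge\frac d{x-d+1}\binom xd=\binom x{d-1}.\qquad∎$$

## 4. The equality case

We now prove Theorem 2. No line has $m_\ell=0$, since deleting such a line would contradict Theorem 1. We have $m=dJ/L=M-d+1$, so equality holds throughout (3) with $x=M$. By strict convexity, $m_\ell=m$ for every line. In particular, $M$ is an integer.

Call two distinct joints $p,p'$ *adjacent* if $p\sim\ell$ and $p'\sim\ell$ for some line $\ell$.

**Step 1: interpolation.** Let $X$ be a connected component of the adjacency graph. We claim that no nonzero polynomial $f$ on $\mathbb F^d$ of degree at most $m-1$ vanishes on $X$.

Suppose one does. Homogenize it to a form $\tilde f\in R$ of degree $m-1$, and take $V=\mathbb F\tilde f$. Choose $p\in X$ with $z_p$ largest. In the coordinates at $p$, the coefficient of $x_0^{m-1}$ in $\tilde f$ is $f(p)=0$. So a monomial of $\tilde f$ with $x_0$-exponent $z_p$ must involve some $x_i$ with $i\geq1$. For $\ell=\ell_i$, we then have $z_\ell>z_p\ge z_r$ for all $m$ joints $r\sim\ell$. Lemma 4 gives $m\le z_\ell\le m-1$, a contradiction.

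It follows that $|X|\ge\binom{m-1+d}{d}=J$. Thus the adjacency graph is connected, and evaluation on $\mathcal J$ is a bijection from the polynomials of degree at most $m-1$ to $\mathbb F^{\mathcal J}$.

Let $f_p$ be the polynomial of degree at most $m-1$ that equals $1$ at $p$ and $0$ at all other joints. It restricts to the zero polynomial on each line $\ell\not\sim p$ of $\mathcal L$, because it has $m$ zeros there.

**Step 2: each $f_p$ splits into linear factors.** For $p\sim\ell$, let $h_{p,\ell}$ be a polynomial of degree one defining the hyperplane spanned by the other $d-1$ chosen lines at $p$. This hyperplane meets $\ell$ only at $p$.

Let $I$ be the space of polynomials of degree at most $m$ that vanish on $\mathcal J$. By Step 1,
$$\dim I=\binom{M+1}d-\binom Md=L.$$
The product $f_ph_{p,\ell}$ belongs to $I$. Its restriction to $\ell$ is nonzero, and its restriction to every other line of $\mathcal L$ is zero.

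Choose one such product $F_\ell$ for each $\ell$. These $L$ polynomials are linearly independent, so they form a basis of $I$. For any $p\sim\ell$, expand $f_ph_{p,\ell}$ in this basis and restrict to the other lines. This shows that $f_ph_{p,\ell}$ is a nonzero scalar multiple of $F_\ell$.

Therefore $F_\ell$ is divisible by all $m$ polynomials $h_{p,\ell}$ with $p\sim\ell$. They are pairwise non-proportional, because they vanish at different points of $\ell$. Since $\deg F_\ell\le m$, we conclude that, up to nonzero scalars,
$$F_\ell=\prod_{r\sim\ell}h_{r,\ell},\qquad f_p=\prod_{r\sim\ell,\ r\ne p}h_{r,\ell}\quad\text{whenever }p\sim\ell. \tag{4}$$

Let $\mathcal H(p)$ consist of the $m-1$ hyperplanes defined by the factors of $f_p$ and the $d$ hyperplanes $\{h_{p,\ell}=0\}$ with $\ell\sim p$. The former miss $p$ and the latter contain it. So $|\mathcal H(p)|=m-1+d=M$.

**Step 3: $\mathcal H(p)$ does not depend on $p$.** Let $p,p'$ be adjacent. By (4), $f_p$ and $f_{p'}$ have a common factor $g$ of degree $m-2$. Put
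$$S=\{r\in\mathcal J: g\text{ divides }f_r\},$$
so that $p,p'\in S$. The quotients $f_r/g$ for $r\in S$ are linearly independent and have degree one. Hence $|S|\le d+1$.

Let $r\in S$ and $\ell\sim r$. Then $g$ divides $F_\ell$, so it omits exactly two of the $m$ factors of $F_\ell$. By (4), both corresponding joints lie in $S$. Thus each of the $d$ chosen lines at $r$ contains a second point of $S$.

These lines have independent directions and $|S|\le d+1$. So $S$ is the vertex set of a $d$-simplex, and these lines are its edges at $r$. The polynomials $h_{r,\ell}$ therefore define the $d$ facet hyperplanes through $r$. The quotient $f_r/g$ defines the remaining one: at each other vertex $s$ we have $f_r(s)=0$, while $g(s)\ne0$ because $g$ divides $f_s$.

So, for every $r\in S$, the set $\mathcal H(r)$ consists of the facet hyperplanes of $S$ and the hyperplanes defined by the factors of $g$. In particular, $\mathcal H(p)=\mathcal H(p')$. By connectivity, all the sets $\mathcal H(p)$ equal one set $\mathcal H$ of $M$ hyperplanes.

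**Step 4: count.** Each joint $p$ is the intersection of the $d$ hyperplanes $\{h_{p,\ell}=0\}$ of $\mathcal H$, and each chosen line at $p$ is the intersection of $d-1$ of them. Different joints, or different lines, come from different subsets of $\mathcal H$. Since $J=\binom Md$ and $L=\binom M{d-1}$, every subset of size $d$ or $d-1$ occurs.

Hence the $d$-wise intersections of $\mathcal H$ are distinct points and form $\mathcal J$, and the $(d-1)$-wise intersections form $\mathcal L$. ∎

## References

1. F. Ardila and A. Postnikov, *Combinatorics and geometry of power ideals*, Trans. Amer. Math. Soc. 362 (2010), 4357–4384.
2. T.-W. Chao and H.-H. H. Yu, *Tight bound and structural theorem for joints*, arXiv:2307.15380.
3. B. Chazelle, H. Edelsbrunner, L. J. Guibas, R. Pollack, R. Seidel, M. Sharir and J. Snoeyink, *Counting and cutting cycles of lines and rods in space*, Comput. Geom. 1 (1992), 305–323.
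4. K. C. Chung and T. H. Yao, *On lattices admitting unique Lagrange interpolations*, SIAM J. Numer. Anal. 14 (1977), 735–743.
5. A. Carbery and M. Iliopoulou, *Counting joints in vector spaces over arbitrary fields*, arXiv:1403.6438.
6. L. Guth, *Polynomial Methods in Combinatorics*, University Lecture Series 64, American Mathematical Society, 2016.
7. L. Guth and N. H. Katz, *Algebraic methods in discrete analogs of the Kakeya problem*, Adv. Math. 225 (2010), 2828–2839.
8. H. Kaplan, M. Sharir and E. Shustin, *On lines and joints*, Discrete Comput. Geom. 44 (2010), 838–843.
9. R. Quilodrán, *The joints problem in $\mathbb R^n$*, SIAM J. Discrete Math. 23 (2009/10), 2211–2213.
10. J. Tidor, H.-H. H. Yu and Y. Zhao, *Joints of varieties*, Geom. Funct. Anal. 32 (2022), 302–339.
11. H.-H. H. Yu and Y. Zhao, *Joints tightened*, Amer. J. Math. 145 (2023), 569–583.
12. R. Zhang, *A proof of the Multijoints Conjecture and Carbery's generalization*, J. Eur. Math. Soc. 22 (2020), 2405–2417.
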